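\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Majority Consensus with Continual Population Growth:\\ A Proof Without Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacteria that are engineered to compute keep dividing while they do so.
Cho, F\"ugger, Hopper, Kushwaha, Nowak, and Soubeyran showed that two duplicating species that annihilate each other nevertheless solve majority consensus: from initial population~$n$ and initial gap~$\Delta$, they reach consensus in constant expected time, and the initial majority wins with probability $1-e^{-\Omega(\Delta^2/n)}$.
We give a short, self-contained proof of this theorem.
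It uses no couplings or auxiliary processes, and consists of checking the drift of two explicit functions.
It bounds the failure probability by $e^{-\Delta^2/(2n)}$ for all rate constants.
\end{abstract}

\section{Introduction}

A single cell can host only a small synthetic circuit.
Larger circuits are therefore split among several communicating cell populations~\cite{regot,tamsir}, and signals are represented by the sizes of these populations.
Since cells divide at random times, such signals are noisy and have to be restored.

In this work we revisit the amplifier that Cho \emph{et al.}~\cite{cho} proposed for this task.
Their \emph{A-B protocol} is a chemical reaction network with two birth reactions, $A\to2A$ and $B\to2B$, and one death reaction, $A+B\to\emptyset$.
Their main theorem states that one species quickly dies out, and that the survivor is the initial majority with high probability once the initial gap is $\Omega(\sqrt{n\log n})$.

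\paragraph{Consensus by competition among cells.}
For populations of fixed size, approximate majority was analyzed by Angluin \emph{et al.}~\cite{angluin}, using potential functions, and by Condon \emph{et al.}~\cite{condon}.

For growing populations, the analyses that we know compare the protocol to other Markov chains.
The proof by Cho \emph{et al.}~\cite{cho} has two couplings and fourteen lemmas.
A continuous-time coupling with a single-species birth-death chain reduces the time bound to a known formula for extinction times.
A discrete-time coupling with two Yule processes, i.e., with a P\'olya urn, reduces the probability bound to the urn's beta limit law and an estimate of the incomplete beta function.
Andaur \emph{et al.}~\cite{andaur} treat a resource-limited model in which only one cell dies per encounter, by combining a coupling with Azuma's inequality.
F\"ugger \emph{et al.}~\cite{fnr} develop an asynchronous pseudo-coupling for a class of Lotka--Volterra systems that contains the A-B protocol.
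For fixed rate constants, it shows that a gap of $\Omega(\log^2 n)$ suffices.

\paragraph{Drift in birth systems.}
We work with the protocol's own Markov chain throughout.
Each part of the theorem follows from one function whose expectation does not increase.
\begin{itemize}
\item[(i)] For the time bound, we use a bounded function of the smaller species count that decreases at expected rate at least~$1$.
The idea of tracking the smaller count is from~\cite{cho}, and our function is a simplified form of the series that appears there as an extinction time.
We only need a one-line recurrence for its terms.

\item[(ii)] For the probability bound we estimate, as in~\cite{cho}, the probability of ever reaching a tie.
Without the death reaction, this probability is exactly twice a binomial tail, as shown by Wallstrom~\cite{wallstrom} following work of Antal \emph{et al.}~\cite{antal}.
Our main observation is that the classical Chernoff bound~\cite{chernoff} for a binomial tail, read as a function of the current species counts, is a supermartingale of the A-B protocol.
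It is an infimum over a parameter, and keeping that parameter fixed for one step handles all three reactions at once.
\end{itemize}
The passage from drift to these bounds is the standard Foster--Lyapunov argument (see, e.g.,~\cite{bremaud}), whose short proof we include.
No result from the papers above is used in our proofs.

\paragraph{Organization.}
Section~\ref{sec:model} recalls the model.
Section~\ref{sec:majority} states and proves the theorem, and ends by showing that the same method lowers the sufficient gap to $O(\log n)$.
Section~\ref{sec:conclusions} concludes.

\section{Model}\label{sec:model}

Let $\IN=\{0,1,\dots\}$ and $\IN^+=\{1,2,\dots\}$.
Throughout, $n\geq1$ is the total initial population, and asymptotic notation treats rate constants as fixed.
``With high probability'' means with probability $1-O(n^{-c})$ for some $c>0$.

\subsection{Chemical Reaction Networks}

A configuration of a chemical reaction network lists the count of each species.
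Under stochastic kinetics in unit volume, the configuration is a continuous-time Markov chain.
A reaction with distinct reactants fires at a rate equal to its rate constant times the product of the reactants' counts, and replaces its reactants by its products.
If $Q(x,y)$ is the rate from state~$x$ to state~$y\neq x$ and $\lambda(x)=\sum_{y\neq x}Q(x,y)>0$, then the chain stays in~$x$ for an exponential time of mean $1/\lambda(x)$ and moves to~$y$ with probability $Q(x,y)/\lambda(x)$.

\subsection{Birth Systems}

In a \emph{birth system}~\cite{cho}, every species~$S$ is subject to the reaction $S\to2S$, with a common rate constant $\gamma>0$.
A protocol may add reactions, but it cannot switch off these duplications.

\section{Majority Consensus}\label{sec:majority}

The A-B protocol adds one reaction, with rate constant $\delta>0$, to the birth system with species $A$ and~$B$:
\[
A\xrightarrow{\ \gamma\ }2A
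\qquad\qquad
B\xrightarrow{\ \gamma\ }2B
\qquad\qquad
A+B\xrightarrow{\ \delta\ }\emptyset
\]
It reaches \emph{consensus} at the first time~$T$ at which $A(T)=0$ or $B(T)=0$.
It reaches \emph{majority consensus} if $T<\infty$ and exactly one species is alive at time~$T$, namely one whose initial count was maximal.
In particular, the extinction of both species is a failure.
We set
\[
r=\frac{\gamma}{\delta}
\qquad\text{and}\qquad
C=\frac{\pi^2e^{r}}{6\delta}\enspace.
\]
The following is Theorem~1 of Cho \emph{et al.}~\cite{cho}, with explicit constants.

\begin{thm}\label{thm:consensus}
Let $n=A(0)+B(0)$ and $\Delta=\lvert A(0)-B(0)\rvert$.
The consensus time of the A-B protocol satisfies
\[
\IE\,T\leq C
\qquad\text{and}\qquad
\IP\bigl(T>2C\lceil\log_2n\rceil\bigr)\leq\frac1n\enspace.
\]
Majority consensus is reached with probability at least $1-e^{-\Delta^2/(2n)}$.
\end{thm}

\begin{cor}
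If $\Delta\geq c\sqrt{n\ln n}$ for some $c>0$, then majority consensus is reached with probability at least $1-n^{-c^2/2}$.
\end{cor}

After setting up the Markov chain, we prove the time bounds in Section~\ref{sec:time} and the probability bound in Section~\ref{sec:probability}.

\subsection{Markov-Chain Model}

Write $X(t)=(A(t),B(t))$.
From state $(a,b)$, the chain moves to $(a+1,b)$ at rate $\gamma a$, to $(a,b+1)$ at rate $\gamma b$, and to $(a-1,b-1)$ at rate $\delta ab$.
It makes finitely many transitions in finite time, almost surely.
Indeed, after $j$ births the total birth rate is at most $\gamma(n+j)$, so births occur no faster than in a linear pure-birth process, and there are at most $(n+j)/2$ deaths before the next birth.

The \emph{drift} of a function $f\colon\IN^2\to[0,\infty)$ at a state with $a,b\geq1$ is
\begin{align*}
Lf(a,b)={}&\gamma a\,\bigl(f(a+1,b)-f(a,b)\bigr)+\gamma b\,\bigl(f(a,b+1)-f(a,b)\bigr)\\
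&+\delta ab\,\bigl(f(a-1,b-1)-f(a,b)\bigr)\enspace.
\end{align*}

\begin{lem}\label{lem:drift}
Let $f\colon\IN^2\to[0,\infty)$, let $U\subseteq\IN^+\times\IN^+$, and let $\tau$ be the first time at which $X(\tau)\notin U$.
\begin{itemize}
\item[(a)] If $Lf\leq-1$ on $U$, then $\IE\,\tau\leq f(X(0))$.
\item[(b)] If $Lf\leq0$ on $U$, then $\IP\bigl(\tau<\infty\text{ and }f(X(\tau))\geq1\bigr)\leq f(X(0))$.
\end{itemize}
\end{lem}
\begin{proof}
Put $c=1$ in case~(a) and $c=0$ in case~(b).
Let $\tau_k$ be the minimum of~$\tau$ and the time of the $k$th transition, with $\tau_0=0$, and let $Z_k=f(X(\tau_k))+c\,\tau_k$.
Only finitely many states are reachable in $k$ steps, so $Z_k$ is integrable.
Given the history up to time~$\tau_k$, with $X(\tau_k)=x$, the expectation of $Z_{k+1}-Z_k$ is $(Lf(x)+c)/\lambda(x)\leq0$ if $x\in U$, and is zero otherwise.
Hence $\IE\,Z_k\leq f(X(0))$ for all~$k$.

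In case~(a) we have $\tau_k\leq Z_k$, and $\tau_k$ increases to~$\tau$.
In case~(b) we have $Z_k\geq1$ if the chain leaves~$U$ within $k$ steps and $f(X(\tau))\geq1$.
Both claims follow by letting $k\to\infty$.
\end{proof}

\subsection{Time to Reach Consensus}\label{sec:time}

The smaller count~$m$ rises at rate at most $\gamma m$ and falls at rate at least $\delta m^2$.
This suggests giving level~$m$ a weight of order $1/(\delta m^2)$, which is summable.
To compensate for the births, we use the factors
\[
u_j=1+\frac{r}{j+1}+\frac{r^2}{(j+1)(j+2)}+\cdots\enspace,
\]
which satisfy $u_j\leq e^r$ and $u_j=1+\frac{r}{j+1}\,u_{j+1}$.
Define
\[
V(a,b)=\sum_{j=1}^{\min\{a,b\}}\frac{u_j}{\delta j^2}\enspace,
\]
so that $0\leq V\leq C$.

\begin{lem}\label{lem:time}
If $a,b\geq1$, then $LV(a,b)\leq-1$.
\end{lem}
\begin{proof}
Let $m=\min\{a,b\}$.
A birth changes the minimum only if it occurs in a strictly smaller species, which happens at rate at most $\gamma m$.
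Every death lowers the minimum by one, and deaths have rate $\delta ab\geq\delta m^2$.
Thus
\[
LV(a,b)\leq\gamma m\cdot\frac{u_{m+1}}{\delta(m+1)^2}-\delta m^2\cdot\frac{u_m}{\delta m^2}
\leq\frac{r}{m+1}\,u_{m+1}-u_m=-1\enspace.\qedhere
\]
\end{proof}

Lemma~\ref{lem:drift}(a) with $U=\IN^+\times\IN^+$ now gives $\IE\,T\leq C$ from every initial state.
By Markov's inequality, $\IP(T>2C)\leq1/2$ from every initial state.
Applying the Markov property at times $2C,4C,\dots$ yields $\IP(T>2Ck)\leq2^{-k}$.
The choice $k=\lceil\log_2n\rceil$ proves the first part of Theorem~\ref{thm:consensus}.

\subsection{Probability of Reaching Majority Consensus}\label{sec:probability}

For $a,b\in\IN$, define
\[
h(a,b)=\inf_{0<p<1}\ \frac{1}{(2p)^a\,\bigl(2(1-p)\bigr)^b}\enspace.
\]
For $a\geq b$, this is the Chernoff bound on the probability of at most $b$ heads in $a+b$ tosses of a fair coin.
We use nothing but its definition.

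\begin{lem}\label{lem:chernoff}
If $a,b\geq1$, then
\[
h(a,a)\geq1\enspace,\qquad
Lh(a,b)\leq0\enspace,\qquad
h(a,b)\leq\exp\left(-\frac{(a-b)^2}{2(a+b)}\right)\enspace.
\]
\end{lem}
\begin{proof}
The first inequality holds because $4p(1-p)\leq1$.

For the second, note that $p^a(1-p)^b$ is maximal at $p=a/(a+b)$, so this~$p$ attains the infimum in $h(a,b)$.
Inserting the same~$p$ into the infima at the three neighboring states gives
\begin{gather*}
h(a+1,b)\leq\frac{h(a,b)}{2p}\enspace,\qquad
h(a,b+1)\leq\frac{h(a,b)}{2(1-p)}\enspace,\\
h(a-1,b-1)\leq4p(1-p)\,h(a,b)\leq h(a,b)\enspace.
\end{gather*}
Since $a/p=b/(1-p)=a+b$, we obtain
\[
Lh(a,b)\leq\gamma\,h(a,b)\left(\frac{a}{2p}+\frac{b}{2(1-p)}-a-b\right)=0\enspace.
\]

For the third, let $s=(a-b)/(a+b)$ and take $2p=e^{s}/\cosh s$, so that $2(1-p)=e^{-s}/\cosh s$.
From $\cosh s\leq e^{s^2/2}$ we get
\[
h(a,b)\leq e^{-s(a-b)}(\cosh s)^{a+b}\leq e^{-s(a-b)+s^2(a+b)/2}=\exp\left(-\frac{(a-b)^2}{2(a+b)}\right)\enspace.\qedhere
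\]
\end{proof}

The second part of Theorem~\ref{thm:consensus} is trivial if $\Delta=0$ or if one species is initially absent.
By symmetry, we may thus assume that the chain starts in
\[
U=\{(a,b)\colon a>b\geq1\}\enspace.
\]
It leaves~$U$ almost surely, because $T<\infty$ almost surely.
A transition changes $a-b$ by at most one, so the first state outside~$U$ has either $a>b=0$ or $a=b\geq1$.
In the first case, majority consensus is reached.
In the second case, $h\geq1$ at that state.
By Lemmas~\ref{lem:drift}(b) and~\ref{lem:chernoff}, the failure probability is therefore at most
\[
h\bigl(A(0),B(0)\bigr)\leq e^{-\Delta^2/(2n)}\enspace.
\]
This completes the proof of Theorem~\ref{thm:consensus}.\qed

\subsection{A Logarithmic Gap}

This subsection is not needed for Theorem~\ref{thm:consensus}.
It shows that, for the A-B protocol, Lemma~\ref{lem:drift} also recovers and improves the $\Omega(\log^2n)$ gap of F\"ugger \emph{et al.}~\cite{fnr}.
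Their result covers more general systems, which we do not treat.

\begin{prop}
The A-B protocol fails to reach majority consensus with probability at most $2^{4r-\Delta}(en)^r$.
This is at most $1/n$ if $\Delta\geq(r+1)\log_2n+6r$.
\end{prop}
\begin{proof}
Let $U=\{(a,b)\colon b\geq1,\ a-b>4r\}$.
The claim is trivial if $\Delta\leq4r$ or if one species is initially absent, so we may assume $X(0)\in U$.
Set
\[
w(a,b)=2^{4r-(a-b)}\prod_{j=1}^{b}\Bigl(1+\frac rj\Bigr)\enspace.
\]
The three transitions multiply $w$ by $\frac12$, by $2\bigl(1+\frac{r}{b+1}\bigr)$, and by $\frac{b}{b+r}$, respectively.
On~$U$ we have $a\geq b+r$ and $a\geq4r$.
With $\delta r=\gamma$, this gives
\[
\frac{Lw(a,b)}{\gamma\,w(a,b)}=-\frac a2+b+\frac{2rb}{b+1}-\frac{ab}{b+r}\leq-\frac a2+2r\leq0\enspace.
\]
The chain leaves~$U$ almost surely, either at a state with $a>b=0$, or at a state with $a-b\leq4r$, where $w\geq1$.
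By Lemma~\ref{lem:drift}(b), the failure probability is at most $w(X(0))\leq2^{4r-\Delta}e^{r(1+\ln n)}$.
For the stated~$\Delta$, this is at most $(e/4)^r/n$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We derived the majority consensus theorem of Cho \emph{et al.}\ from two drift inequalities, $LV\leq-1$ and $Lh\leq0$.
The first yields the same bound~$C$ on the expected consensus time as their proof.
The second yields the failure probability $e^{-\Delta^2/(2n)}$ for every initial state and all rate constants.
It does so because births do not increase~$h$ on average and deaths never increase it, so the two kinds of reaction need not be compared at all.
Weighing them against each other, as the function~$w$ does, brings the sufficient gap down to $O(\log n)$ for fixed rate constants.

\end{document}
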